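# Boundedness and Hölder continuity for SPDEs with measurable coefficients, without stochastic iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hsu, Wang and Wang proved that solutions of semilinear parabolic SPDEs with random measurable diffusion coefficients are bounded and Hölder continuous at positive times, with moments of all orders. We give a short proof of both statements. Itô's formula for one barrier function, up to one stopping time, replaces their stochastic De Giorgi iteration. The resulting lemma also removes the $L^p$-theory of SPDEs from the proof of Hölder continuity.

## 1. Introduction

### The theorem

On $\mathbb R^n$, $n\ge1$, consider

$$du=\big(\operatorname{div}(A\nabla u)+f(t,x,u)\big)\,dt+g_i(t,x,u)\,dw^i_t,\qquad u(0)=u_0. \tag{1}$$

Here $u_0\in L^2$ is non-random and $(w^i)_{i\ge1}$ are independent Brownian motions on a filtered probability space. The coefficients are random and progressively measurable, and they satisfy

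$$A\xi\cdot\xi\ge\lambda|\xi|^2,\qquad |A\xi|\le\lambda^{-1}|\xi|,\qquad |f(t,x,r)|+|g(t,x,r)|_{\ell^2}\le K(x)+\Lambda|r|,$$

with $K\in L^2\cap L^\infty$. No continuity is assumed.

A *solution* is an adapted process with continuous paths in $L^2$ that satisfies the equation against test functions in $C_c^\infty$ and has $\mathbb E\int\|u\|_{H^1}^2dt<\infty$ on bounded time intervals. We write $\|\cdot\|_q$ for the norm of $L^q(\mathbb R^n)$. For a time interval $J$ we put

$$\|u\|_J=\sup_{t\in J}\|u(t)\|_\infty=\|u\|_{L^\infty(J\times\mathbb R^n)}.$$

**Theorem** (Hsu–Wang–Wang [HWW, Theorems 1.1 and 1.2]). *Let $u$ solve (1), and let $D=\|u_0\|_2+\|K\|_2+\|K\|_\infty$. For all $T,p>0$ the following hold with $C=C(n,\lambda,\Lambda,T,p)$.*

**(a)** *We have*
$$\mathbb E\int_0^{2T}\|u(t)\|_2^p\,dt+\mathbb E\|u\|_{[T,2T]}^p\le CD^p.$$

**(b)** *There is $\alpha=\alpha(n,\lambda)>0$ such that, almost surely, $u\in C^\alpha([T,2T]\times\mathbb R^n)$ for all $T>0$, and*
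$$\mathbb E\|u\|^p_{C^\alpha([T,2T]\times\mathbb R^n)}\le CD^p.$$

### Previous proofs

In [HWW], part (a) is proved by a stochastic De Giorgi iteration. Mixed-norm interpolation gives a recursion for the energies above an infinite sequence of levels. A martingale is controlled at each level by an exponential inequality, and the probabilities of the exceptional events are summed.

For (b), following a suggestion of Krylov and [DDH], they subtract the solution of a stochastic heat equation. They estimate that solution by Krylov's $L^p$-theory, and the remainder by the De Giorgi–Nash theorem with source terms.

Related supremum bounds were obtained by Moser iteration in [DMS, DG1] and by De Giorgi iteration in [DG2]. Those papers also allow gradient noise, which we do not consider. For non-random $A$ and bounded noise coefficients there is a short argument by stochastic convolution [KNP]. It does not apply to (1), because the integrand of the convolution is not adapted when $A$ is random.

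Recent work retains these tools. Ren and Zhang [RZ] follow both steps of [HWW]. Agresti, Sauerbrey and Veraar [ASV] treat smooth transport noise by stochastic flows and handle the lower-order terms by a transformation similar to that of [HWW].

### What is new

The contribution is the proof. Both parts follow from one estimate, Lemma 2.

* Part (a) needs only Itô's formula and a Sobolev inequality. There is no iteration over levels or exponents, no exponential or Burkholder martingale inequality, and no appeal to regularity theory. All dimensions are treated together. I know of no earlier proof of (a) without a De Giorgi or Moser iteration.
* Part (b) is a second application of Lemma 2, with no stochastic $L^p$-theory. The only regularity theorem quoted is Nash's theorem for the deterministic homogeneous equation. This is essentially the case $f=g=0$ of (b), and [HWW] quotes a stronger form of it.

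The idea is to estimate $\|\zeta(z)\|_2^2$, where $z$ is a rescaled solution and $\zeta$ blows up at two finite points $\pm b$, as the tangent does. As long as this quantity is finite, $|z|\le b$. If the blow-up is fast enough, the dissipation absorbs the singular part of the Itô correction.

Stopping a Lyapunov function is Khasminskii's classical device. Singular functionals have been used to keep solutions away from values where the equation itself is degenerate or singular [BF, BOS]; here the barrier is artificial. The proof of (b) also uses Campanato's idea of comparing with homogeneous solutions, and a dyadic union bound as in Kolmogorov's criterion.

### Standard facts used

Consider a solution $z$, on a compact time interval, of

$$dz=(\operatorname{div}(A\nabla z)+F)\,dt+G_i\,dw^i_t, \tag{2}$$

where $F,G$ are progressively measurable and $\mathbb E\iint(F^2+|G|^2)\,dx\,dt<\infty$.

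**Itô's formula** [Kr, Theorem 3.1 and the start of §4]. If $\Phi$ is smooth, $\Phi(0)=\Phi'(0)=0$ and $\Phi''$ is bounded, then

$$d\!\int\Phi(z)=\int\Big(-\Phi''(z)A\nabla z\cdot\nabla z+\Phi'(z)F+\tfrac12\Phi''(z)|G|^2\Big)\,dt+\Big(\int\Phi'(z)G_i\Big)dw^i_t .$$

Here and below, $\int$ without limits denotes integration in $x$ over $\mathbb R^n$.

**The Gagliardo–Nirenberg–Sobolev inequality** [Ni]. For $n\ge1$ and $y\in H^1(\mathbb R^n)$,

$$\int|y|^{2+4/n}\le C_n\|\nabla y\|_2^2\,\|y\|_2^{4/n}. \tag{3}$$

Two classical facts about the equation without forcing are needed only for (b). They are stated in Section 4.

## 2. The barrier lemma

For a solution of (2), put

$$Q=|zF|+|G|^2 .$$

Call a smooth function $\zeta:\mathbb R\to\mathbb R$ *admissible* if $\zeta'$ is positive and bounded, and

$$|\zeta(r)|\le|r|\,\zeta'(r),\qquad 0\le\zeta\zeta''\le2(\zeta')^2 .$$

For example, $\zeta(r)=r$ is admissible.

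**Lemma 1.** *Let $\zeta$ be admissible, $Y_t=\|\zeta(z(t))\|_2^2$ and $p\ge2$. Then*

$$dY^p\le pY^{p-1}\Big(-2\lambda\|\nabla\zeta(z)\|_2^2+(2p+1)\int\zeta'(z)^2Q\Big)dt+dM, \tag{4}$$

*where $M$ is a martingale when stopped at the first time $Y\ge N$, for any constant $N$.*

*Proof.* The function $\Phi=\zeta^2$ satisfies $|\Phi'(r)|\le2|r|\zeta'(r)^2$ and $2(\zeta')^2\le\Phi''\le6(\zeta')^2$. By Itô's formula, the drift of $Y$ is at most

$$-2\lambda\|\nabla\zeta(z)\|_2^2+3\int\zeta'(z)^2Q.$$

By Cauchy–Schwarz,

$$\frac{d\langle Y\rangle}{dt}=4\sum_i\Big(\int\zeta(z)\zeta'(z)G_i\Big)^2\le4Y\int\zeta'(z)^2|G|^2 .$$

Now (4) follows from $dY^p=pY^{p-1}dY+\frac12p(p-1)Y^{p-2}d\langle Y\rangle$. Since $\zeta'$ is bounded, the last display also shows that the stopped process $M$ has integrable quadratic variation. ∎

**The barrier.** Put

$$\psi(y)=(1+y^2)^{-\frac12(1+\frac1n)},\qquad b=\int_0^\infty\psi(y)\,dy<\infty .$$

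For $\varepsilon>0$, define a smooth, odd, increasing function $y=\zeta(r)$ on $\mathbb R$ by

$$r=\varepsilon y+\int_0^y\psi(\sigma)\,d\sigma .$$

For $\varepsilon=0$ this function would blow up at $\pm b$. The parameter $\varepsilon$ serves only to make Itô's formula applicable.

Differentiation gives

$$\zeta'=\frac1{\varepsilon+\psi(y)},\qquad \zeta\zeta''=-y\psi'(y)\,(\zeta')^3.$$

Since $0\le-y\psi'\le2\psi$ and $\psi\zeta'\le1$, we have $0\le\zeta\zeta''\le2(\zeta')^2$. In particular $\zeta$ is convex on $[0,\infty)$, so $|\zeta(r)|\le|r|\zeta'(r)$. Also $\zeta'\le1/\varepsilon$. Hence $\zeta$ is admissible.

By definition,

$$|r|\le b+\varepsilon|y|. \tag{5}$$

Therefore $(1+|r|)\zeta'(r)\le(1+b)/\psi(y)+|y|$, and so, uniformly in $\varepsilon$,

$$(1+r^2)\,\zeta'(r)^2\le C_n\max(1,|y|)^{2+2/n}. \tag{6}$$

The proof below works because the exponent $2+2/n$ in (6) is smaller than the exponent $2+4/n$ in (3).

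**Lemma 2.** *Let $z$ solve (2) on $J=[s,s']$, with $z(s)=0$. Suppose that*

$$Q\le B_t\,(1+z^2)\qquad\text{for }s<t\le s',$$

*where $B_t\ge1$ is a measurable process, not necessarily adapted. Put $R_t=B_t^{\,n+1}\|Q(t)\|_1$. Then for every $p\ge2$,*

$$\mathbb P\big(\|z\|_J>b\big)\le C(n,\lambda,p)\,|J|^p\sup_{s<t\le s'}\mathbb E R_t^p .$$

*Proof.* Constants in this proof depend only on $n,\lambda,p$, and not on $\varepsilon$. With the barrier $\zeta$, let

$$y=\zeta(z),\qquad Y=\|y\|_2^2,\qquad \tau=s'\wedge\inf\{t\in J:Y_t\ge1\}.$$

Let $L\ge1$. Where $|y|\le L$, (6) gives $\zeta'(z)^2Q\le CL^{2+2/n}Q$. Where $|y|>L$, (6) and the hypothesis give $\zeta'(z)^2Q\le CB|y|^{2+2/n}\le CBL^{-2/n}|y|^{2+4/n}$.

For $t\le\tau$ we have $\|y\|_2\le1$, so (3) yields

$$\int\zeta'(z)^2Q\le CL^{2+2/n}\|Q\|_1+CBL^{-2/n}\|\nabla y\|_2^2 .$$

Choose $L=(C_0B)^{n/2}$, with $C_0=C_0(n,\lambda,p)\ge1$ so large that the last term is absorbed by the negative term in (4). Since $L^{2+2/n}=(C_0B)^{n+1}$, we obtain

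$$dY^p\le CY^{p-1}R\,dt+dM\qquad\text{on }[s,\tau].$$

Let $S=\sup_{t\in J}\mathbb EY_{t\wedge\tau}^p$, so that $S\le1$. Take expectations and use $Y_s=0$ and Hölder's inequality:

$$S\le C\int_J\mathbb E\big[Y_{t\wedge\tau}^{p-1}R_t\big]\,dt\le C|J|\,S^{1-1/p}\sup_t(\mathbb ER_t^p)^{1/p}.$$

Consequently

$$\mathbb P\Big(\sup_JY\ge1\Big)\le\mathbb EY_\tau^p\le S\le C|J|^p\sup_t\mathbb ER_t^p .$$

By (5), $\|(|z(t)|-b)^+\|_2\le\varepsilon Y_t^{1/2}$. Hence

$$\mathbb P\Big(\sup_{t\in J}\|(|z(t)|-b)^+\|_2>\varepsilon\Big)\le C|J|^p\sup_t\mathbb ER_t^p .$$

As $\varepsilon\downarrow0$, these events increase to $\{\|z\|_J>b\}$. ∎

## 3. Proof of (a)

**Normalization, for both parts.** The function $u(Tt,\sqrt T x)$ solves an equation of the same form with the same $\lambda$, while $\Lambda$ and $D$ change by at most factors depending on $n$ and $T$. So we may take $T=1$. Dividing $u$ by an arbitrary number larger than $D$, we may assume $D\le1$; it then suffices to bound the expectations by a constant. By Jensen's inequality we may take $p$ as large as we wish. From now on $C=C(n,\lambda,\Lambda,p)$.

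**The $L^2$ bound.** This is the usual energy estimate. Apply Lemma 1 with $z=u$ and $\zeta(r)=r$. Then $Y=\|u\|_2^2$ and $\int Q\le C(1+Y)$, so

$$dY^p\le C(1+Y^p)\,dt+dM.$$

Stop when $Y\ge N$, take expectations, apply Gronwall's lemma, and let $N\to\infty$ by Fatou's lemma. This gives, for every $p$,

$$\sup_{t\le2}\mathbb E\|u(t)\|_2^{2p}\le C. \tag{7}$$

**The $L^\infty$ bound.** Let $m=1+n/2$ and $a\ge1$. The process $z=t^mu/a$ solves (2) on $[0,2]$, with $z(0)=0$ and

$$F=(mt^{m-1}u+t^mf)/a,\qquad G=t^mg/a .$$

Since $2m-1=n+1$ and $K\le1\le a$,

$$Q\le Ca^{-2}t^{n+1}(u^2+K^2)\le Ct^{-1}(1+z^2).$$

So Lemma 2 applies with $B_t=C/t$, and $R_t\le Ca^{-2}(1+\|u(t)\|_2^2)$. By (7),

$$\mathbb P\Big(\sup_{0<t\le2}t^m\|u(t)\|_\infty>ab\Big)\le Ca^{-2p}\qquad(a\ge1).$$

Integrating against $a^{p-1}da$ gives

$$\mathbb E\sup_{0<t\le2}\big(t^m\|u(t)\|_\infty\big)^p\le C. \tag{8}$$

Estimates (7) and (8) prove (a). ∎

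## 4. Proof of (b)

For $J=[s,s']$, let $v_J$ be the solution of

$$\partial_tv=\operatorname{div}(A\nabla v)\ \text{ on }J\times\mathbb R^n,\qquad v(s)=u(s).$$

We use two classical facts.

**Solvability** [KR]. This problem has a unique solution in the sense of Section 1. In particular $v_J$ is adapted, and almost every path is a weak solution of the deterministic equation with coefficients $A(\omega)$. The energy identity gives $\|v_J(t)\|_2\le\|u(s)\|_2$.

**Nash's theorem** ([Na]; see also [LSU, Theorem III.10.1] or [Li, Chapter VI]). There are $\gamma\in(0,1)$ and $C$, depending only on $n$ and $\lambda$, with the following property. Every bounded weak solution $v$ of $\partial_tv=\operatorname{div}(A\nabla v)$ on $J\times\mathbb R^n$ has a representative such that, for $h>0$ and $t,t'\in[s+h,s']$,

$$|v(t,x)-v(t',x')|\le C\|v\|_J\Big(\frac{|t-t'|^{1/2}+|x-x'|}{\sqrt h}\Big)^{\gamma}. \tag{9}$$

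We first show that $u$ is uniformly close to $v_J$ on short intervals, and then transfer (9) to $u$.

**Step 1: approximation.** Put $\kappa=1/(2n+4)$ and $U=1+\|u\|_{[1/2,2]}$. By (8), $U$ has moments of all orders. Consider the intervals

$$J=[s,s+3h]\subset[\tfrac12,2],\qquad h=2^{-k},\quad k\ge3,\quad s\in h\mathbb Z. \tag{10}$$

For $a\ge1$, the process $z=(u-v_J)/(ah^\kappa)$ solves (2) on $J$, with $z(s)=0$, $F=f/(ah^\kappa)$ and $G=g/(ah^\kappa)$. Thus

$$Q\le z^2+F^2+|G|^2\le z^2+a^{-2}h^{-2\kappa}(K+\Lambda|u|)^2 .$$

So Lemma 2 applies with $B=Ch^{-2\kappa}U^2$. Since $\|v_J(t)\|_2\le\|u(s)\|_2$ and $2\kappa(n+2)=1$,

$$R_t\le Ca^{-2}h^{-1}U^{2n+2}\big(1+\|u(s)\|_2^2+\|u(t)\|_2^2\big).$$

By (7), (8) and Cauchy–Schwarz, $|J|^p\,\mathbb ER_t^p\le Ca^{-2p}$. Lemma 2 therefore gives $\mathbb P(\|u-v_J\|_J>abh^\kappa)\le Ca^{-2p}$, and hence

$$\mathbb E\|u-v_J\|_J^p\le Ch^{\kappa p}.$$

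Let $Z=\sup_J h^{-\kappa/2}\|u-v_J\|_J$, the supremum being over all intervals (10). For each $h$ there are at most $2/h$ of them. So for $p>2/\kappa$,

$$\mathbb EZ^p\le C\sum_{k\ge3}2^{k}\,2^{-k\kappa p/2}\le C. \tag{11}$$

**Step 2: the Hölder estimate.** Fix a sample point with $U+Z<\infty$. Then $\|v_J\|_J\le U+Z$ for every $J$ in (10).

To work with pointwise values, let $u^\delta$ and $v_J^\delta$ be the convolutions in $x$ with a standard mollifier. Then $|u^\delta-v_J^\delta|\le Zh^{\kappa/2}$ everywhere on $J\times\mathbb R^n$. Moreover $v_J^\delta$ satisfies (9) with $U+Z$ in place of $\|v\|_J$.

Let $1\le t\le t'\le2$ and $d=|t-t'|+|x-x'|$. Suppose first that $0<d\le1/64$. Choose $h=2^{-k}$, $k\ge3$, with $h^2/4<d\le h^2$. Let $J=[s,s+3h]$ have as its right endpoint the least multiple of $h$ that is at least $t'$.

This $J$ is one of the intervals (10), and $t,t'\in[s+h,s+3h]$. Also $|t-t'|^{1/2}+|x-x'|\le2h$. With $\alpha=\frac14\min(\gamma,\kappa)$, it follows that

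$$|u^\delta(t,x)-u^\delta(t',x')|\le2Zh^{\kappa/2}+C(U+Z)h^{\gamma/2}\le C(U+Z)\,d^{\alpha}.$$

For $d>1/64$ the final bound follows from $|u^\delta|\le U$.

Now let $\delta\to0$. Since $u^\delta(t)\to u(t)$ in $L^2$ for every $t$, the Arzelà–Ascoli theorem gives a continuous representative of $u$ with

$$\|u\|_{C^\alpha([1,2]\times\mathbb R^n)}\le C(U+Z).$$

The moment bound in (b) follows from (8) and (11).

The exponent $\alpha$ depends only on $n$ and $\lambda$, so the normalization does not affect it. Taking $T=2^j$, $j\in\mathbb Z$, gives one event of probability one on which $u\in C^\alpha([T,2T]\times\mathbb R^n)$ for all $T>0$. ∎
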